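# OFF-SHELL CURRENTS FOR ARBITRARY POLARIZATION AND QUARK MASS, WITH APPLICATIONS IN QCD

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

We solve the recursion relations for a line with both ends off shell and $n$ like-helicity gluons attached, for a gluon line of arbitrary polarization and for a quark line of arbitrary mass. The solutions give non-recursive expressions for tree currents with any number of off-shell gluons, and for amplitudes with any number of massive quark pairs in every color ordering. The number of terms is polynomial in $n$. We write out the four- and six-quark amplitudes. By closing the quark line we also obtain, for all $n$, the one-loop amplitude for a Higgs boson and $n$ like-helicity gluons with exact dependence on the quark mass.

## I. INTRODUCTION

The recursion relations of Berends and Giele [1] can be solved for any number of gluons when all the gluons have one helicity. Their currents have a single off-shell leg, which is not enough once a process contains a second quark line. Mahlon, Yan and Dunn [2] therefore studied a gluon current with two off-shell legs. They solved its recursion relation for one special polarization, and used the solution to recover Mangano's amplitude [3] for two massless quark lines. That polarization does not suffice for massive quarks or for a third quark line.

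Here we remove these restrictions. We treat the tree process with $n_q$ quark lines of arbitrary masses and spins,
$$
q_1\cdots q_{n_q}+g^+\cdots g^+\longrightarrow q_1\cdots q_{n_q},\tag{1.1}
$$
and the process
$$
g^+\cdots g^+\longrightarrow \text{Higgs},\tag{1.2}
$$
which goes through a massive quark loop. The number $n$ of gluons is arbitrary in both.

Much has been learned since Ref. [2]. Mahlon [4] found the massless quark current with two off-shell ends, and remarked on the difficulty of the corresponding gluon problem. Massless tree amplitudes with up to four quark lines are known in closed form [5]. So are the like-helicity amplitudes for one massive line, and its currents with one off-shell end [6,7]. For several massive lines, the best result known to us is that of Lazopoulos, Ochirov and Shi [8]. It covers $n_q=2$ and the two families of color orderings in which all gluons are adjacent. MHV rules exist for off-shell legs and for massive quarks [9], but repeated mass vertices make the number of their graphs grow exponentially with $n$. For (1.2), Ellis and Seth [10] obtained the amplitudes with $n\le5$.

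We borrow three tools. These are the self-dual field generated by like-helicity gluons and its linear system [11], the reduction of spinor and vector propagators in a self-dual field to the scalar one [12], and the background field expansion [13]. What we add is the explicit solution of the two line problems, equations (3.7) and (3.12), and the amplitudes that follow from them.

Section 2 recalls the self-dual field and states the recursion relations. Section 3 solves them and builds the currents with any number of off-shell legs. Section 4 applies the solutions to (1.1) and (1.2), and Section 5 comments on their scope. Spinor conventions are collected in the appendix. Momenta are generic throughout.

## II. THE LIKE-HELICITY FIELD AND THE RECURSION RELATIONS

The material of this section is known [1,11,12]. We derive it in the form needed later.

### 2.1 The field of the on-shell gluons

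Gluon $j$ has incoming momentum $k_j=|j\rangle[j|$, with $|j\rangle=(1,z_j)^T$. Its gauge spinor is $|h\rangle=(0,1)^T$. Let
$$
E_j=g\,\theta_j\,t^{a_j}e^{-ik_j\cdot X},\qquad {\rm Tr}\,t^at^b=\delta^{ab},
$$
where the $\theta_j$ commute and $\theta_j^2=0$. For a word $w=(1,\dots,n)$ we write
$$
E_w=E_1\cdots E_n,\qquad t^w=t^{a_1}\cdots t^{a_n},\qquad k_w=\sum_{j\in w}k_j,\qquad
\langle\!\langle w\rangle\!\rangle=\langle12\rangle\cdots\langle n{-}1\,n\rangle .
$$
For spinors $|x\rangle=(1,x)^T$ and $|y\rangle=(1,y)^T$ define
$$
U(x,y)=\sum_wU_w(x,y)E_w,\qquad U_w(x,y)=\frac{\langle xy\rangle}{\langle\!\langle x\,w\,y\rangle\!\rangle},\qquad H(x)=U(h,x),\tag{2.1}
$$
with $U_\emptyset=1$. Since $\langle x1\rangle+\langle12\rangle+\dots+\langle ny\rangle=\langle xy\rangle$, we have $U(x,h)U(h,y)=U(x,y)$. In particular $H(x)^{-1}=U(x,h)$.

The only singularities of $H^{\pm1}$ are simple poles at $x=z_j$. From (2.1),
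$$
\operatorname*{Res}_{z_j}H=H_jE_j,\qquad \operatorname*{Res}_{z_j}H^{-1}=-E_jH_j^{-1},\qquad H=1+\frac{\phi}{x}+O(x^{-2}).\tag{2.2}
$$
Here $H_j$ is $H(z_j)$ with $\theta_j=0$, and $\phi=\sum_{w\ne\emptyset}E_w/\langle\!\langle w\rangle\!\rangle$. The same statements hold in the adjoint representation, where $H$ acts by conjugation and $E_j$ and $\phi$ act by commutators.

Let $O$ be an operator independent of $x$ and of the $\theta$'s. Because $\theta_j^2=0$, the product $HOH^{-1}$ has no double poles. Partial fractions and the limit $x\to\infty$ then give
$$
HOH^{-1}=O+\sum_j\frac{H_j[E_j,O]H_j^{-1}}{x-z_j},\qquad \sum_jH_j[E_j,O]H_j^{-1}=[\phi,O].\tag{2.3}
$$

Let $\pi$ and $\rho$ be the two rows of the matrix $p=i\partial_\mu\sigma^\mu$. They satisfy $[E_j,\rho]=z_j[E_j,\pi]$, so (2.3) implies
$$
H(x)(\rho-x\pi)H(x)^{-1}=R-x\pi,\qquad R=\rho+[\pi,\phi].\tag{2.4}
$$
Let $\Pi=p+A$ be the matrix with rows $\pi$ and $R$. By (2.4), the two components of $R-x\pi$ commute for every $x$. This is the self-duality condition,
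$$
\sigma^\mu\bar\sigma^\nu[\Pi_\mu,\Pi_\nu]=0,\qquad \Pi\bar\Pi=\Pi^2=[\pi|R].\tag{2.5}
$$
Thus $A$ solves the Yang–Mills equations. It also obeys $\partial\cdot A=0$, so its coefficients are the like-helicity currents of Ref. [1].

### 2.2 Lines with both ends off shell

Gluons attached to a line in all possible ways build up the propagator in the field $A$. We need
$$
G=(\Pi^2)^{-1},\qquad G_m=(\Pi^2-m^2)^{-1},\qquad S=(\gamma\cdot\Pi-m)^{-1}.
$$
The coefficient of $E_w$ in $(\gamma\cdot\Pi-m)S=1$ is the recursion relation for the quark current with two off-shell ends, and similarly for the other lines. Each operator to be inverted is a free operator plus a nilpotent one. Its inverse is therefore unique and two-sided.

Multiplication by $\gamma\cdot\Pi-m$ and use of (2.5) verify that
$$
S=\begin{pmatrix} mG_m&G_m\Pi\\ \bar\Pi G_m&(\bar\Pi G_m\Pi-1)/m\end{pmatrix},\qquad
\bar\Pi G_m\Pi=|R]G_m[\pi|-|\pi]G_m[R| .\tag{2.6}
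$$
Here $|R]G_m$ is the first column of $\bar\Pi G_m$, and $G_m[R|$ is the second row of $G_m\Pi$. Hence $G_m$, $\bar\Pi G_m$ and $G_m\Pi$ determine $S$ with no further sum.

For a gluon line we write the gauge field as $A+a$ and use the background Feynman gauge. The kinetic operator is $\Pi^2a_\nu-2[\Pi_\mu,\Pi_\nu]a^\mu$, in the adjoint representation. Contract it with $\bar\sigma^\nu$, and use (2.5) together with
$$
\bar\sigma^\mu\sigma^\nu\bar\sigma^\lambda-\bar\sigma^\lambda\sigma^\mu\bar\sigma^\nu=2g^{\nu\lambda}\bar\sigma^\mu-2g^{\mu\lambda}\bar\sigma^\nu .
$$
The result is $\bar\Pi\Pi\bar a$. The current with two off-shell gluons is therefore
$$
\Delta_{\mu\nu}=\tfrac12{\rm tr}(\sigma_\mu\Gamma\bar\sigma_\nu),\qquad \Gamma=(\bar\Pi\Pi)^{-1}=(\bar\Pi G)(G\Pi).\tag{2.7}
$$

## III. SOLUTIONS WITH SEVERAL OFF-SHELL PARTICLES

### 3.1 The gluon line

In the massless case the exact current is the one-gluon term conjugated by $H_j$. Define the spinor-valued operator
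$$
|V\rangle=\sum_jH_j\,\frac1{p^2}\,E_j\,p|j]\,\frac1{p^2}\,H_j^{-1}.\tag{3.1}
$$
We shall prove that, in the fundamental or the adjoint representation,
$$
G=\frac1{p^2}+\langle hV\rangle,\qquad \bar\Pi G=\frac{\bar p}{p^2}-\bar p|h\rangle\langle V|,\qquad G\Pi=\frac{p}{p^2}+|V\rangle\langle h|p .\tag{3.2}
$$

Put $\xi=\pi/p^2$, $\mu_j=\rho-z_j\pi$ and $Y_j=p^{-2}E_j[j|\pi]p^{-2}$. The operator $Y_j$ takes momentum $P$ to $P'=P+k_j$, with the factor $[\xi'|\xi]$. The spinor $\mu_j$ has the same value at $P$ and $P'$, and $[\xi|\mu_j]=[\xi'|\mu_j]=1$. The Schouten identity then gives $\mu_j[\xi'|\xi]=\xi-\xi'$, that is,
$$
\mu_jY_j=Y_j\mu_j=[E_j,\xi].\tag{3.3}
$$

Let $\mathcal Y_j=H_jY_jH_j^{-1}$. Since $Y_j$ contains $\theta_j$, we may use (2.4) at $x=z_j$ with $\theta_j=0$. This gives
$$
(R-z_j\pi)\mathcal Y_j=\mathcal Y_j(R-z_j\pi)=H_j[E_j,\xi]H_j^{-1}.
$$
By (2.3), the sum of the right side over $j$ is $[\phi,\xi]$. Set
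$$
C=\sum_j\mathcal Y_j,\qquad B=\sum_jz_j\mathcal Y_j+[\phi,p^{-2}].
$$
Adding $Rp^{-2}$ or $p^{-2}R$, with $R=\rho+\pi\phi-\phi\pi$, we find
$$
R\,(p^{-2}+C)=\rho/p^2+\pi B,\qquad (p^{-2}+C)\,R=\rho/p^2+B\pi .\tag{3.4}
$$
Contracting the first equation with $[\pi|$ gives $\Pi^2(p^{-2}+C)=1$. Hence $G=p^{-2}+C$.

Next apply (2.3) to $[\phi,p^{-2}]$, and note that $P'^2-P^2=[j|\rho]-z_j[j|\pi]$. It follows that $B$ is obtained from $C$ by the replacement $[j|\pi]\to[j|\rho]$. Thus $|V\rangle=-(C,B)^T$, and (3.4) becomes the remaining two equations of (3.2).

We now extract the color-ordered current. A *layer* $L=(u|v)$ is a pair of words, which acts on a color matrix by $\Omega\mapsto E_u\Omega E_v$. Layers compose according to $(u'|v')(u|v)=(u'u|vv')$. The adjoint action of $U(x,y)$ has the coefficients
$$
\mathcal U_{(u|v)}(x,y)=U_u(x,y)\,U_v(y,x).
$$
Let $e$ be a layer containing the single gluon $j$, and let $K$ be the momentum on which it acts. Put
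$$
|e\rangle=\pm\frac{K|j]}{K^2(K+k_j)^2},
$$
with the upper sign for $e=(j|\emptyset)$ and the lower sign for $e=(\emptyset|j)$. Equation (3.1) and the relation $H(x)^{-1}H(y)=U(x,y)$ give
$$
|V\rangle_L=\sum_{L=L_1eL_0}\mathcal U_{L_1}(h,j)\,\mathcal U_{L_0}(j,h)\,|e\rangle,\tag{3.5}
$$
$$
\langle VV\rangle_L=\sum_{L=L_2eL_1e'L_0}\mathcal U_{L_2}(h,j)\,\mathcal U_{L_1}(j,j')\,\mathcal U_{L_0}(j',h)\,\langle e\,e'\rangle .\tag{3.6}
$$
The layers $L_0,L_1,L_2$ may be empty. Let the line enter with momentum $P$ and leave with $Q=P+k_u+k_v$. Then (2.7) and (3.2) yield, for every non-empty layer,
$$
\boxed{\;\Gamma_L=\bar Q\left(\frac{|V\rangle_L\langle h|}{Q^2}-\frac{|h\rangle\langle V|_L}{P^2}-\langle VV\rangle_L\,|h\rangle\langle h|\right)P\;}\tag{3.7}
$$
This gives all sixteen components of $\Delta_{\mu\nu}$, for every color ordering.

The polarization of Ref. [2] is $|h\rangle\langle h|P$. For it (3.7) collapses to $\Gamma_L\bar P|h\rangle=\bar Q|h\rangle G_L$. The resulting field satisfies both $p\cdot a=0$ and $\Pi\cdot a=0$, so it is also the current in the ordinary Feynman gauge. For non-empty $u$ and $v$, partial fractions in (3.5) give
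$$
G_{(u|v)}=\frac1{\langle\!\langle u\rangle\!\rangle\langle\!\langle v\rangle\!\rangle}\sum_{i\in u,\;j\in v}\frac{c_i(K)+c_j(K+k_i)-c_j(K)-c_i(K+k_j)}{\langle ij\rangle}.\tag{3.8}
$$
Here $c_j(K)=\langle h|K|j]/[K^2(K+k_j)^2]$, and $K$ is $P$ plus the momenta standing between $i$ and $j$. Up to normalization this is the general solution of Ref. [2], whose $c_2$ is the numerator in (3.8).

As a second check, take $v=\emptyset$ and at least two gluons. The residue of (3.7) at $P^2=Q^2=0$ is $-\langle QP\rangle^2\,|Q][P|\,/\langle\!\langle Q\,u\,P\rangle\!\rangle$. Contracted with two negative-helicity polarizations, this is the Parke–Taylor amplitude.

We shall also need the form of $G$ that underlies the MHV rules [9]. Choose a spinor $|\eta]$, let $|x_P\rangle\propto P|\eta]$, and let $\Theta_P$ project on momentum $P$. Then
$$
G=\sum_PH(x_P)\frac{\Theta_P}{P^2}H(x_P)^{-1}.\tag{3.9}
$$
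To prove this, apply (2.3) to $\Theta_P$ and use $1/[P^2(x_P-z_j)]=[\xi|\eta]/[\mu_j|\eta]$. By (3.3), the commutator of $E_j$ with this ratio is $Y_j$. The right side of (3.9) is therefore $p^{-2}+C$.

### 3.2 The massive quark line

Consider the word $w=(1,\dots,n)$ on a line in the fundamental representation. The line enters with momentum $P_n$ and leaves with $P_0$, where $P_{j-1}=P_j+k_j$. Define
$$
D_j=P_j^2-m^2,\qquad M_j=\bar P_{j-1}P_j-m^2,\qquad T_j=\frac{M_{j+1}\cdots M_n}{D_j\cdots D_n}.\tag{3.10}
$$
The $2\times2$ matrices $M_j$ are those of the on-shell amplitude of Ferrario, Rodrigo and Talavera [7]. Let
$$
W_j=\frac{P_jT_j\bar P_n-1}{m^2},\qquad Z_j=\frac{D_jT_j\bar P_n-\bar P_j}{m^2},\qquad \tilde Z=\frac{D_nP_0T_0-P_n}{m^2}.\tag{3.11}
$$
In particular $W_n=1/D_n$ and $Z_n=0$.

For an operator $O$, let $O^{xy}_w$ be the coefficient of $E_w$ in $H(x)^{-1}OH(y)$. The solution is
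$$
\boxed{\begin{aligned}
(G_m)^{xy}_w&=\frac{\langle x|W_0|y\rangle}{\langle\!\langle x\,w\,y\rangle\!\rangle},\\
(\bar\Pi G_m)^{xy}_w&=\frac{\langle x|W_0|y\rangle\,\bar P_0-Z_0|y\rangle\langle x|}{\langle\!\langle x\,w\,y\rangle\!\rangle},\\
(G_m\Pi)^{xy}_w&=\frac{\langle x|W_0|y\rangle\,P_n-|y\rangle\langle x|\tilde Z}{\langle\!\langle x\,w\,y\rangle\!\rangle}.
\end{aligned}}\tag{3.12}
$$
Setting $x=y=h$ and using (2.6) gives the quark current in terms of a single matrix product.

For the proof, observe that $P_{j-1}M_j=D_{j-1}P_j-m^2k_j$ and $M_j=D_j+\bar k_jP_j$. These imply
$$
W_{j-1}-W_j=-\frac{k_jT_j\bar P_n}{D_{j-1}}=-\frac{k_j(\bar P_j+m^2Z_j)}{D_{j-1}D_j},\qquad Z_{j-1}-Z_j=\bar k_jW_j .\tag{3.13}
$$

Fix $y$. Let $\mathcal G(x)$ and $\mathcal F(x)$ be the operators whose coefficients are the first two right sides of (3.12). They are bounded as $x\to\infty$, and their only singularities are simple poles at the $z_j$. Now $\langle1|k_1=0$ and $\bar k_1=-|1]\langle1|$. Hence (3.13) shows that at $x=z_1$ each numerator is unchanged when gluon 1 is deleted from the word. This means that
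$$
\operatorname*{Res}_{z_j}\mathcal G=-E_j\mathcal G(z_j),\qquad \operatorname*{Res}_{z_j}\mathcal F=-E_j\mathcal F(z_j),
$$
with $\theta_j=0$ in the last factors. By (2.2), the products $H\mathcal G$ and $H\mathcal F$ have no poles. They therefore equal their values at infinity, $\mathcal G(h)$ and $\mathcal F(h)$.

The definitions (3.11) give $P_0Z_0=D_0W_0-1$. It follows, word by word, that
$$
\mathcal F(x)|x\rangle=\bar p|x\rangle\,\mathcal G(x),\qquad \langle x|p\,\mathcal F(x)=\langle x|\bigl(m^2\mathcal G(x)+U(x,y)\bigr).
$$
Multiply on the left by $H(x)$ and use (2.4). Since $x$ is arbitrary, we obtain
$$
\mathcal F(h)=\bar\Pi\,\mathcal G(h),\qquad \Pi\,\mathcal F(h)=m^2\mathcal G(h)+H(y).
$$
Thus $\mathcal G(h)=G_mH(y)$, which proves the first two lines of (3.12).

For the third line, let a hat denote deletion of gluon $n$. From $M_n\bar P_n=D_n\bar P_{n-1}+m^2\bar k_n$ and $M_n=D_{n-1}-\bar P_{n-1}k_n$ we get
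$$
W_0|n\rangle=\hat W_0|n\rangle,\qquad \tilde Z-\hat{\tilde Z}=-\hat W_0k_n .\tag{3.14}
$$
The third numerator is therefore unchanged by this deletion at $y=z_n$. The same pole argument, now in $y$, shows that the third right side generates an operator $\tilde{\mathcal F}H(y)$, with $\tilde{\mathcal F}$ independent of $y$. Contracting with $\langle y|$ removes the $\tilde Z$ term. Equation (2.4) then gives $\langle y|\tilde{\mathcal F}=H(x)^{-1}G_m\langle y|\Pi$ for all $y$, and the proof is complete.

External quarks are obtained by amputation. Write their Dirac spinors as $(|\alpha\rangle,\bar P_n|\alpha\rangle/m)^T$ for an incoming quark and $(\langle\beta|,\langle\beta|P_0/m)$ for an outgoing one. The corresponding solutions in the field $A$ are
$$
\psi=\begin{pmatrix}\varphi|\alpha\rangle\\ \bar f|\alpha\rangle/m\end{pmatrix},\qquad
\bar\psi=\bigl(\langle\beta|\varphi',\ \langle\beta|f'/m\bigr),\qquad f_\mu=\Pi_\mu\varphi,\quad f'_\mu=\varphi'\Pi_\mu ,\tag{3.15}
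$$
where $\varphi$ and $\varphi'$ solve the scalar equation. A superscript $x$ will denote multiplication by $H(x)^{-1}$ on the left for $\varphi$ and $f$, and by $H(x)$ on the right for $\varphi'$ and $f'$.

At $D_n=0$ we have $M_n\bar P_n=m^2\bar k_n$, and at $D_0=0$ we have $P_0M_1=-m^2k_1$. The residues of (3.12) are therefore
$$
\varphi^x_w=\frac{\langle x|P_0|d]}{\langle1x\rangle\langle\!\langle w\rangle\!\rangle},\qquad
f^x_w=\varphi^x_wP_0+\frac{D_0\,|x\rangle[d|}{\langle1x\rangle\langle\!\langle w\rangle\!\rangle},\qquad
|d]=\frac{M_1\cdots M_{n-1}|n]}{D_0\cdots D_{n-1}},\tag{3.16}
$$
$$
\varphi'^x_w=\frac{\langle x|P_n|d']}{\langle nx\rangle\langle\!\langle w\rangle\!\rangle},\qquad
f'^x_w=\varphi'^x_wP_n+\frac{D_n\,|x\rangle[d'|}{\langle nx\rangle\langle\!\langle w\rangle\!\rangle},\qquad
[d'|=\frac{[1|M_2\cdots M_n}{D_1\cdots D_n}.\tag{3.17}
$$
For the empty word, $\varphi=\varphi'=1$, while $f$ and $f'$ are the quark momenta. Amputating both ends gives $m^2[1|M_2\cdots M_{n-1}|n]/(D_1\cdots D_{n-1}\langle\!\langle w\rangle\!\rangle)$, which is the amplitude of Ref. [7].

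### 3.3 Any number of off-shell particles

Call a leg *hard* if it is not one of the $n$ like-helicity gluons. A hard leg may be an off-shell gluon of any polarization, or a quark on or off shell. Expanded about $A$, the gauge-fixed Lagrangian is
$$
\mathcal L=\frac1{g^2}{\rm Tr}\Bigl(-a\cdot\Delta^{-1}a+2[\Pi_\mu,a_\nu][a^\mu,a^\nu]+\tfrac12[a_\mu,a_\nu][a^\mu,a^\nu]\Bigr)+\bar\psi\,(S^{-1}+\gamma\cdot a)\,\psi .\tag{3.18}
$$
There is no term linear in $a$, because $A$ is a solution. The tree current with $r\ge3$ hard legs is the coefficient of $\theta_1\cdots\theta_n$ in the $r$-leg trees of (3.18). The set of these trees does not depend on $n$.

The $SU(N)$ completeness relation resolves each tree into open color strands. Its $1/N$ term is a colorless line joining two quark lines, to which no gluons attach. A color structure assigns one word to each strand, and the coefficient of that structure is
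$$
\sum_{r\text{-leg trees}}\ \sum_{\text{cuttings}}\ \prod(\text{vertices})\ \prod(\text{lines}).\tag{3.19}
$$
A cutting divides each word into consecutive pieces, possibly empty, for the lines and vertices along its strand. Apart from the usual factors of $i$, the entries are as follows.

- A gluon line is given by (2.7) and (3.7).
- An off-shell quark line is given by (2.6) and (3.12).
- An on-shell quark is given by (3.15)–(3.17) at $x=h$.
- The vertices are the usual ones. The three-gluon vertex has an additional term, linear in $A$, whose coefficient for the piece $w$ is $-|h\rangle\langle h|k_w/\langle\!\langle w\rangle\!\rangle$.

No recursion remains in (3.19). To count its terms, note that a tree has at most $2r-3$ lines and $r-2$ vertices. By (3.6), a term is fixed by at most six word lengths per line and one per vertex, together with a bounded number of other choices. The number of terms is thus $O(n^{13r-20})$ at fixed $r$, for any masses. The exponent is only a crude bound, as Section 4.2 will show. Massless quarks are included as the limit $m\to0$, which exists for each Feynman graph.

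## IV. AMPLITUDES WITH MASSIVE QUARKS

### 4.1 Any number of quark lines

Equation (3.19) with $r=2n_q$ on-shell quarks is the amplitude for (1.1). The background gauge is known to give the usual amplitudes [13], and the tree-level argument is short.

Give every external quark but one a nilpotent parameter, and solve the field equations of (3.18) by iteration. This generates the trees of (3.19). The covariant divergence of the gluon equation, combined with the Dirac equations, gives
$$
(\Pi+a)^\mu\,\Pi_\mu\,(\Pi\cdot a)=0 .
$$
The operator here is $p^2$ plus a nilpotent term, so $\Pi\cdot a=0$. The fields therefore solve the original equations of QCD. A gauge transformation $1+\omega$, constructed order by order, brings them to the Lorenz gauge, where they are the currents of Ref. [1]. It changes the quark field by $\omega\psi$. This is a product of currents with fewer legs, so it has no pole in the total momentum and does not contribute to the amplitude.

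We take the lines to have distinct flavors. Identical flavors follow by antisymmetrization. For each line define the color matrix $J^\mu$ by $\bar\psi\,\gamma\cdot a\,\psi={\rm Tr}\,a\cdot J$. Equation (3.15) and a Fierz rearrangement give
$$
m\bar J=\langle\beta\alpha\rangle(\bar f\varphi'+\varphi\bar f')+(\bar f\varphi'-\varphi\bar f')\,\Sigma,\qquad \Sigma=|\alpha\rangle\langle\beta|+|\beta\rangle\langle\alpha| .\tag{4.1}
$$
In color space the unprimed factor is always a column and the primed factor a row. The coefficient $J(u|v)$ is obtained by assigning $u$ to the unprimed factor and $v$ to the primed one, so it contains no sum.

Line $l$ produces the field
$$
a_l=\tfrac12g^2\,\Delta\bigl(J_l-N^{-1}{\rm Tr}\,J_l\bigr).
$$
With $i\mathcal A$ denoting the sum of graphs, the four-quark amplitude is ${\rm Tr}\,J_2\cdot a_1$. The six-quark amplitude is
$$
\mathcal A_6=\sum_{\mathcal P(123)}\Bigl\{\frac2{g^2}{\rm Tr}\bigl([\Pi_\mu,a_{1\nu}][a_2^\mu,a_3^\nu]\bigr)-\bar\psi_1\,\gamma\cdot a_2\,S\,\gamma\cdot a_3\,\psi_1\Bigr\}.\tag{4.2}
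$$
Here $\mathcal P$ permutes the lines, $S$ carries the mass of line 1, and the coefficient of $\theta_1\cdots\theta_n$ is read off as in (3.19).

### 4.2 Two quark lines

For two lines several of the sums can be performed. Let line $l$ enter with momentum $p_l$ and color $i_l$, and leave with $p_l'$ and $j_l$. Then
$$
\mathcal A_4=\frac{g^{n+2}}2\sum_{(u|v)}\Bigl\{(t^u)_{j_2i_1}(t^v)_{j_1i_2}\,\mathcal A(u|v)-\frac1N(t^u)_{j_1i_1}(t^v)_{j_2i_2}\frac{\mathcal J_1(u)\cdot\mathcal J_2(v)}{(p_1-p_1'+k_u)^2}\Bigr\}.\tag{4.3}
$$
The sum runs over all arrangements of the gluons into two words. The $1/N$ term is already explicit, with $\mathcal J_l(w)=\sum_{w=w'w''}J_l(w''|w')$.

The leading coefficient $\mathcal A(u|v)$ comes from ${\rm Tr}\,J_2\cdot\Delta J_1$. Following Ref. [14], we express it through the anti-self-dual field strength, whose source is $F=\Pi\bar J$. The Leibniz rule and (2.5) give
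$$
\Pi(\bar f\varphi')=m^2\varphi\varphi'-f'\bar f,\qquad \Pi(\varphi\bar f')=f\bar f'-m^2\varphi\varphi' .
$$
Hence
$$
mF=\langle\beta\alpha\rangle(f\bar f'-f'\bar f)+2\,(m^2\varphi\varphi'-f\cdot f')\,\Sigma .\tag{4.4}
$$
This spinor matrix is traceless. An integration by parts in (2.7) therefore gives
$$
{\rm Tr}\,J_2\cdot\Delta J_1=\tfrac12{\rm Tr}\,{\rm tr}\,(F_2\,GG\,F_1).
$$

Now insert (3.9) for both factors of $G$. The two inner factors of $H$ combine into $\mathcal U$. The two outer ones conjugate $F_1$ and $F_2$. Conjugation only replaces the entries of (4.4) by their values (3.16) and (3.17) at $x$, and we call the result $F^x(u|v)$. We arrive at
$$
\boxed{\;\mathcal A(u|v)=\sum_{\substack{u=u_2u_0u_1\\ v=v_1v_0v_2}}\frac{U_{u_0}(y,x)\,U_{v_0}(x,y)}{2P^2Q^2}\;{\rm tr}\bigl[F_2^{\,y}(v_2|u_2)\,F_1^{\,x}(u_1|v_1)\bigr]\;}\tag{4.5}
$$
where
$$
P=p_1-p_1'+k_{u_1}+k_{v_1},\qquad Q=P+k_{u_0}+k_{v_0},\qquad |x\rangle=P|\eta],\qquad |y\rangle=Q|\eta].
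$$
The gauge spinor $h$ has disappeared, and the sum is independent of $\eta$ by (3.9). There are $\binom{|u|+2}2\binom{|v|+2}2=O(n^4)$ terms. Equations (4.3) and (4.5) give the full color-dressed amplitude for all masses and spins. The orderings treated in Ref. [8] correspond to the terms in which one of the two words is empty.

### 4.3 A closed quark line

Let the Yukawa coupling be $m/\mathrm v$, and let $\chi$ be the plane wave of the Higgs boson. The amplitude for (1.2) is
$$
i\mathcal A_H=-\frac m{\mathrm v}\,\mathbf{Tr}\,(\chi S),
$$
where $\mathbf{Tr}$ includes the integral over the loop momentum $\ell=P_n$. Write
$$
\mathcal A_H=-\frac{g^n}{16\pi^2\mathrm v}\sum_{\mathcal P(2\ldots n)}{\rm Tr}(t^{a_1}\cdots t^{a_n})\,\frac{\mathcal H}{\langle12\rangle\cdots\langle n1\rangle}.\tag{4.6}
$$
We put $\kappa(a,b)=k_a+\dots+k_b$, $s_{ab}=\kappa^2(a,b)$ and $s=s_{1n}$. For $\tau\subset\{0,\dots,n\}$ the scalar integrals are
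$$
I_\tau=\int\frac{d^4\ell}{i\pi^2}\prod_{j\in\tau}\frac1{D_j}.
$$

The sign $\simeq$ will mean equality up to a polynomial in $m^2$. Every integral below converges after enough derivatives with respect to $m^2$. Shifts of $\ell$, and hence cyclicity of $\mathbf{Tr}$, are therefore valid under $\simeq$. We determine the polynomial at the end.

From (2.6),
$$
m\,{\rm tr}\,S=2m^2G_m+2\Pi^\mu G_m\Pi_\mu-2 .
$$
Also $2\Pi_\mu\chi\Pi^\mu=\Pi^2\chi+\chi\Pi^2-s\chi$. Together these give
$$
m\,\mathbf{Tr}(\chi S)\simeq(4m^2-s)\,\mathbf{Tr}(\chi G_m).\tag{4.7}
$$
This establishes for all $n$ the factor $4m^2-s$ noticed in Ref. [10].

We remove $h$ by a cyclic relabelling, as in Ref. [4]. With $\langle jh\rangle=1$, the Schouten identity turns the first line of (3.12) into
$$
\langle12\rangle\cdots\langle n1\rangle\,(G_m)_w={\rm tr}\,W_0+\langle h|W_0|n\rangle-\langle1|W_0|h\rangle .
$$
By (3.13), the last term is $-\langle1|W_1|h\rangle$. By (3.14), gluon $n$ may be deleted from $W_0$ in the middle term. A cyclic relabelling and a shift then turn that term into $\langle h|W_1|1\rangle$. The two terms add to $-{\rm tr}\,W_1$, so that
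$$
\mathcal H\simeq(4m^2-s)\sum_{\rm cyclic}\int\frac{d^4\ell}{i\pi^2}\;{\rm tr}(W_0-W_1).\tag{4.8}
$$

Summing the two relations (3.13) gives
$$
Z_1=\frac{\bar\kappa(2,n)}{D_n}-\sum_{j=3}^n\frac{\bar\kappa(2,j{-}1)\,k_j\,(\bar P_j+m^2Z_j)}{D_{j-1}D_j}.
$$
Insert this in (3.13) at $j=1$, and use $2k_1\cdot P_1=D_0-D_1$. The result is
$$
{\rm tr}(W_0-W_1)=\frac1{D_0}-\frac1{D_1}-m^2\frac{s-s_{2n}}{D_0D_1D_n}+m^2\sum_{j=3}^n\frac{{\rm tr}\,[k_1\bar\kappa(2,j{-}1)k_j\bar P_j]}{D_0D_1D_{j-1}D_j}+m^4\mathcal R,\tag{4.9}
$$
$$
\mathcal R=\sum_{j=3}^{n-1}\frac{{\rm tr}\,[k_1\bar\kappa(2,j{-}1)k_jZ_j]}{D_0D_1D_{j-1}D_j}.
$$
The first two terms of (4.9) cancel after a shift.

Consider next the box terms. The parity-odd part of the numerator integrates to zero, because the box depends only on $k_1$, $\kappa(2,j{-}1)$ and $k_j$. Twice the parity-even part is
$$
\begin{aligned}
&s_{1j}s_{2,j-1}-s_{1,j-1}s_{2j}+(s_{2j}-s_{2,j-1})D_0-(s_{1j}-s_{1,j-1})D_1\\
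&\qquad+(s_{1j}-s_{2j})D_{j-1}-(s_{1,j-1}-s_{2,j-1})D_j .
\end{aligned}\tag{4.10}
$$
A triangle with external invariants $0,a,b$ equals $[\lambda(a)-\lambda(b)]/(a-b)$, where Feynman parameters give
$$
\lambda(a)=\int_0^1\frac{dz}z\,\ln\Bigl(1-\frac{z(1-z)a}{m^2}\Bigr).
$$
The four triangles produced by (4.10) therefore cancel, and only the scalar box remains.

It remains to reduce $\mathcal R$, which vanishes for $n\le3$. Regard $\ell^\mu$ and $\zeta=\ell^2-m^2$ as five independent variables, as is done with the five-particle cuts of Ref. [15]. Each $D_j$ has degree one in these variables, and $m^2$ has degree two. Downward induction with (3.13) shows that $W_j$ and $Z_j$ have degree at most $-1$. It also shows that the denominator of $Z_j$ is $D_{j+1}\cdots D_n$. Hence $D_0\cdots D_n\mathcal R$ is a polynomial of degree at most $n-4$. Such polynomials form a space of dimension $\binom{n+1}5$.

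For generic momenta the Gram and Cayley determinants of the pentagons, and the Cayley determinants of the hexagons, do not vanish. Each five-element set $\tau$ then has exactly one point at which $D_j=0$ for all $j\in\tau$. Neither $m^2$ nor any other $D_j$ vanishes there. The $\binom{n+1}5$ products $\prod_{j\notin\tau}D_j$ are independent, since each is non-zero at exactly one of these points. They are thus a basis of the space, and
$$
\mathcal R=\sum_{|\tau|=5}\frac{e_\tau}{\prod_{j\in\tau}D_j},\qquad
e_\tau=-\left.\frac{{\rm tr}\,(k_1M_2\cdots M_n\bar P_n)}{m^4\prod_{j\notin\tau}D_j}\right|_{D_i=0,\ i\in\tau}.\tag{4.11}
$$
The value of $e_\tau$ follows from (3.13), because no other term of (4.9) has five poles. The five linear conditions in (4.11) fix both $\ell$ and $m^2$. Consequently $e_\tau$ is a rational function of the gluon momenta alone.

Collecting the pieces, we obtain
$$
\boxed{\begin{aligned}
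\mathcal H=m^2(4m^2-s)\sum_{\rm cyclic}\Bigl\{&-(s-s_{2n})\,I_{0,1,n}-\frac12\sum_{j=3}^n(s_{1,j-1}s_{2j}-s_{1j}s_{2,j-1})\,I_{0,1,j-1,j}\\
&+m^2\sum_{|\tau|=5}e_\tau I_\tau\Bigr\}-4m^2s
\end{aligned}}\tag{4.12}
$$

So far (4.12) has been shown up to a polynomial in $m^2$. Two standard properties of the amplitude fix it. The amplitude stays bounded as $m\to\infty$ [16]. It vanishes as $m\to0$, since each graph carries a factor $m^2$ and one-loop mass singularities at generic momenta are only logarithmic [17].

The right side of (4.12) vanishes at $m=0$ for the same reason. At large $m$ we have $I_{0,1,n}=-1/(2m^2)+O(m^{-4})$, the boxes are $O(m^{-4})$, and the pentagons are $O(m^{-6})$. Since $\sum_{\rm cyclic}(s-s_{2n})=2s$, the growth of the triangle terms is cancelled by $-4m^2s$. The undetermined polynomial is thus bounded and vanishes at the origin. It is zero, and (4.12) is exact.

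For $n=4$ there is one pentagon in each cyclic term, with $e_\tau=[1|2]\langle23\rangle[3|4]\langle41\rangle$. Equation (4.12) then reproduces equations (4.1)–(4.3) of Ellis and Seth [10] for $n=2,3,4$, up to an overall sign due to conventions. For $n=5$ the triangle, box and rational terms also agree with theirs. We have not compared the $n=5$ pentagon coefficients term by term.

## V. CONCLUSION

The current of Mahlon, Yan and Dunn is one projection of (3.7), which holds for every polarization. Equation (3.12) solves the corresponding problem for a massive quark. Together they give tree currents with any number of off-shell legs, and amplitudes with any number of massive quark lines, as sums of polynomially many explicit terms. In particular, they extend the four-quark results of Ref. [8] to all color orderings and to more quark lines, and the Higgs amplitudes of Ref. [10] to all multiplicities.

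The off-shell currents refer to the background Feynman gauge, while the amplitudes are gauge independent. All our checks are analytic, and we make no claim about numerical speed. For three or more quark lines we have not carried out the further summations that led to (4.5), and doing so should shorten the result.

## APPENDIX: SPINOR CONVENTIONS

The metric is $(+,-,-,-)$. A vector is represented by the matrix $p=p_\mu\sigma^\mu$ and by its adjugate $\bar p=p_\mu\bar\sigma^\mu$, so that
$$
p\bar p=p^2,\qquad {\rm tr}\,p\bar q=2p\cdot q,\qquad \gamma\cdot p=\begin{pmatrix}0&p\\ \bar p&0\end{pmatrix}.\tag{A.1}
$$
Spinor traces are written ${\rm tr}$, and color traces ${\rm Tr}$.

For a two-component object $a$,
$$
|a\rangle=\binom{a_1}{a_2},\qquad \langle a|=(-a_2,a_1),\qquad [a|=(a_1,a_2),\qquad |a]=\binom{a_2}{-a_1}.\tag{A.2}
$$
Both $\langle ab\rangle$ and $[a|b]$ equal $a_1b_2-a_2b_1$, with the order kept for operators. Square brackets containing a comma denote a commutator. The adjugate of $|a\rangle[b|$ is $-|b]\langle a|$. The Schouten identity is used in the forms
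$$
a\,[b|c]+b\,[c|a]+c\,[a|b]=0,\qquad |a\rangle\langle b|-|b\rangle\langle a|=\langle ba\rangle .\tag{A.3}
$$

If $p$ has rows $\pi$ and $\rho$, then $\bar p=(|\rho],-|\pi])$ and $p^2=[\pi|\rho]$. With $|x\rangle=(1,x)^T$ and $|h\rangle=(0,1)^T$ we have $\langle xy\rangle=y-x$, $\langle xh\rangle=1$, and
$$
\langle x|p=[\rho-x\pi|,\qquad \bar p|x\rangle=|\rho-x\pi],\qquad \langle h|p=-[\pi|,\qquad \bar p|h\rangle=-|\pi].\tag{A.4}
$$
An expression of degree zero in $|x\rangle$ tends to its value at $|h\rangle$ as $x\to\infty$.

The gluon polarizations are $\epsilon_j=\sqrt2\,|h\rangle[j|/\langle jh\rangle$, and $2k_i\cdot k_j=\langle ij\rangle[i|j]$. Other normalizations of the spinors are recovered by inserting the powers of $\langle jh\rangle$ required by homogeneity.
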